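\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,bbm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\tunit}{\mathbbm{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\fet}{{\mathrm{f\acute et}}}
\newcommand{\fr}{{\mathrm{fr}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MGL}{\mathrm{MGL}}
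\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Res}{\operatorname{Res}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ul}{\underline}
\newcommand{\lra}[1]{\langle #1 \rangle}

\title{Units of Motivic Ring Spectra in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over every field of positive characteristic, the units of the motivic sphere spectrum form an infinite $\PP^1$-loop space whose transfers are the norms. No primes are inverted. The same holds for $\MGL$ and $\KGL$. We also show that norms alone do not account for this: in characteristic $p$ the spectrum $\KGL/p$ is normed, but its units have no delooping compatible with their multiplication.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the space of units $\GL_1(E) \subset \Omega^\infty E$ of a motivic ring spectrum $E$ over a field $k$ of characteristic $p>0$. If $E$ is a \emph{normed spectrum} \cite{BH}, then $\GL_1(E)$ carries multiplicative transfers along finite étale morphisms. By a \emph{delooping} of $\GL_1(E)$ we mean a very effective spectrum $G \in \SH(k)$ together with an equivalence $\Omega^\infty G \simeq \GL_1(E)$ of motivic spaces with finite étale transfers. Such an equivalence is in particular one of $E_\infty$-spaces.

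Bachmann \cite{Bunits} showed that away from characteristic $2$, the sheaf $\ul\pi_0 \GL_1(\tunit) = \ul{GW}^\times$ is part of a homotopy module, as it must be if a delooping exists. He left open whether the units of the sphere deloop, and whether those of every normed spectrum do. We answer both questions in positive characteristic, and the answers differ.

\begin{thmA}
Let $k$ be any field of characteristic $p>0$. Then $\GL_1(\tunit)$, $\GL_1(\MGL)$ and $\GL_1(\KGL)$ admit deloopings in $\SH(k)$.
\end{thmA}

\begin{thmB}
Let $k$ be any field of characteristic $p>0$. Then $\KGL/p$ has a normed structure for which $\GL_1(\KGL/p)$ is not equivalent to an infinite $\PP^1$-loop space, even as an $H$-space.
\end{thmB}

What separates the two cases is that the normed spectra in Theorem A lift to mixed characteristic. We show that the units deloop for every normed spectrum which comes from $\ZZ_{(p)}$, has slices built from motivic cohomology in a suitable range, and is slice complete over $\Fp$; see Theorem \ref{thm:general}. The spectrum $\KGL/p$ satisfies all of these conditions except the first.

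\paragraph{Organisation.}
Section \ref{sec:obstruction} proves Theorem B and is independent of the rest. In Section \ref{sec:char0} we prove an auxiliary comparison between finite étale and framed transfers over $\QQ$. Section \ref{sec:specialization} uses it to construct framed transfers on certain sheaves over $\Fp$, by means of nearby cycles. In Section \ref{sec:truncated} we show that this construction applies to the units of each stage of the slice tower. Section \ref{sec:delooping} passes to the limit and proves Theorem A. The results we quote are stated in two appendices, with labels (T1)--(T5) and (M1)--(M5).

\paragraph{Notations and conventions.}
We use the language of $\infty$-categories. For a base scheme $B$, we write $\D(B)$ for the category of $\Aone$-invariant Nisnevich sheaves of spectra on smooth $B$-schemes. Its variants with finite étale and with framed transfers are denoted $\D^\fet(B)$ and $\D^\fr(B)$, and the forgetful functors are
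\[ \D^\fr(B) \xrightarrow{R} \D^\fet(B) \xrightarrow{U} \D(B). \]
A sheaf of spectra is \emph{connective} if its negative homotopy sheaves vanish. We put $F^Y = F(Y \times -)$ and $T = \Aone/\Gm$, and write $\omega^\infty: \SH(B) \to \D(B)$ for the usual functor. The effective covers and slices of $E$ are $f_qE$ and $s_qE$, and $E$ is \emph{slice complete} if $\lim_q f_qE = 0$. Normed spectra are objects of $\mathrm{NAlg}_{\mathrm{Sch}}(\SH(B))$ in the notation of \cite{BH}. Stable cohomotopy is denoted $\pi^{0,0}(X) = [\Sigma^\infty_+X, \tunit]$. Finally, $V = \Spec\ZZ_{(p)}$, with closed and generic points
\[ \Spec \Fp \xrightarrow{i} V \xleftarrow{j} \Spec \QQ. \]

\paragraph{Motivation and earlier work.}
In topology the units of an $E_\infty$-ring deloop because they form a grouplike $E_\infty$-space. The motivic recognition principle \cite{EHKSY1} asks for more than norms supply, namely for transfers along all framed finite syntomic morphisms, including ramified and inseparable ones. Norms are known to be weak at the characteristic. Bachmann \cite{Bstrict} proved that étale classifying spaces of finite groups are $p$-locally stably contractible there, and deduced that $\tunit/p$ is an $E_\infty$-ring. Bachmann and Hopkins \cite{BHop} remark that norms are deficient for loop space theory in characteristic $p$. Theorem B makes this precise for units.

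Steenrod operations at the characteristic were first obtained by transporting structure from characteristic zero \cite{FS,AE}, and Theorem A follows the same strategy. For $\tunit$ and $\MGL$ we rely on the Hopkins--Morel isomorphism at the characteristic, recently proved in \cite{BHop}.

\paragraph{The obstruction.}
For any motivic spectrum $G$, the group $G^{0,0}(X)$ is a module over $\pi^{0,0}(X)$. A delooping therefore allows us to raise a unit $u$ to a power $a \in \pi^{0,0}(X)$. Over fields this is the exponentiation studied in \cite{Bunits}. If $u = 1+t$ is pulled back from a sphere of large dimension, then necessarily $u^a = 1+at$. If $u$ is a $p^r$-th power and $p^ra=0$, then necessarily $u^a=1$. In the mod $p$ $K$-theory of projective space there are units of both kinds at once. This comparison of the additive and multiplicative structures on highly connected spheres is also the mechanism behind Rezk's logarithm \cite{Rezk}, which suggested the argument.

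\paragraph{Remark on characteristic 2.}
Trace forms do not generate $GW$ in characteristic $2$, so the method of \cite{Bunits} breaks down there, and that article asks whether its results extend. Theorem A has no restriction on $p$. It shows that $\ul{GW}^\times$ is part of a homotopy module in characteristic $2$ as well; see Corollary \ref{corr:GW}.

\section{The units of mod $p$ $K$-theory}
\label{sec:obstruction}

In this section $k$ is a field of characteristic $p>0$. We first construct the normed structure.

\begin{prop} \label{prop:normed}
The map $\KGL \to \KGL/p$ underlies a morphism of normed spectra over $k$.
\end{prop}
\begin{proof}
Let $N$ be the free normed spectrum on a class $y$ of degree $(0,0)$. Its underlying spectrum is $\bigoplus_{n \ge 0} \Sigma^\infty_+ B_{\text{ét}}\Sigma_n$ \cite[Section 16]{BH}, and $y^n$ is the base point of the $n$-th summand. The map $\Sigma^\infty_+ B_{\text{ét}}\Sigma_n \to \tunit$ is a $p$-local equivalence \cite[Proposition 2.1(3)]{Bstrict}. Hence $N_{(p)}$ is a free $\tunit_{(p)}$-module on the powers of $y$. In particular, the normed map $N \to \tunit$ with $y \mapsto 0$ induces a $p$-local equivalence of $N$-modules $N/y \to \tunit$.

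Let $Q$ be the pushout of the two normed maps $N \to \tunit$ given by $y \mapsto 0$ and $y \mapsto p$. Colimits of normed spectra are computed in $E_\infty$-rings \cite[Proposition 7.6]{BH}, so $Q = \tunit \otimes_N \tunit$. Since $p=0$ in $Q$, this spectrum is $p$-local. Thus $Q \simeq (N/y \otimes_N \tunit)_{(p)} \simeq \tunit/p$. The spectrum $\KGL$ is normed \cite[Section 15]{BH}, and we take $\KGL \to \KGL \otimes Q$.
\end{proof}

Next we need a torsion exponent which is visible in $K$-theory. It is a motivic form of the Kahn--Priddy transfer.

\begin{lemm} \label{lemm:exponent}
There are a smooth $k$-scheme $L$, a class $a \in \pi^{0,0}(L)$ and an integer $r$ such that $p^ra=0$ and the image of $a$ in $K_0(L)/p$ is not zero.
\end{lemm}
\begin{proof}
The groups $K_0$ computed below do not depend on the field, so we may assume that $k = \Fp$. Let $\tilde L$ and $L$ be the complements of the zero sections in the line bundles $\mathcal O(-1)$ and $\mathcal O(-p)$ on $\PP^{p-1}$. The $p$-th tensor power is a finite flat map $f: \tilde L \to L$ of smooth schemes, of degree $p$. Both schemes are $\Gm$-torsors over $\PP^{p-1}$, so the cotangent complex of $f$ has the form $\mathcal O \to \mathcal O$. It is therefore trivial in $K$-theory, and $f$ admits a framing. Let $\tau \in \pi^{0,0}(L)$ be the framed transfer of $1$. By (T3), its image in $K_0(L)$ is
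\[ [f_*\mathcal O] = 1 + x + \dots + x^{p-1}, \qquad x = [\mathcal O(1)]. \]
The localization sequence gives $K_0(L) = \ZZ[x]/((x-1)^p, x^p-1)$. Hence $K_0(L)/p = \Fp[x]/(x-1)^p$, and in this ring the displayed class equals $(x-1)^{p-1} \ne 0$.

In positive characteristic $\tunit_\QQ \simeq H\QQ$ \cite[Section 16.2]{CD}, so the rank identifies $\pi^{0,0}(L) \otimes \QQ$ with $\QQ$. Thus $\tau - p$ is killed by $p^rm$ for some $r$ and some $m$ prime to $p$. We take $a = m(\tau-p)$.
\end{proof}

\begin{thm} \label{thm:B}
Let $E = \KGL/p$, with the structure from Proposition \ref{prop:normed}. There is no $G \in \SH(k)$ such that $\Omega^\infty G$ and $\GL_1(E)$ are equivalent as $H$-spaces.
\end{thm}
\begin{proof}
Let $L, a, r$ be as in Lemma \ref{lemm:exponent}. By compactness, $\pi^{0,0}(L) = \colim_n [T^n \wedge L_+, T^n]_*$. Choose $n>0$ divisible by $p^r$ such that $a$ is represented by a map of pointed motivic spaces $\tilde a: T^n \wedge L_+ \to T^n$. Let $q: \PP^n \to \PP^n/\PP^{n-1} \simeq T^n$ be the collapse map, and consider the map of motivic spaces
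\[ \phi = \tilde a \circ (q \wedge \mathrm{id}): \PP^n \times L \to T^n. \]
For every motivic spectrum $M$ and every reduced class $v \in M^{0,0}(T^n)$ we have
\begin{equation} \label{eq:product}
\phi^*v = q^*v \times a \in M^{0,0}(\PP^n \times L).
\end{equation}

Put $c = 1 - [\mathcal O(-1)] \in K_0(\PP^n)$, and let $t$ be the reduced $K$-theory class on $T^n$ with $q^*t = c^n$. Then $1+t$ is a unit in $E^{0,0}(T^n)$. The ring map $K_0(X)/p \to E^{0,0}(X)$ is injective for smooth $X$. So \eqref{eq:product} for $M=E$ and the projective bundle formula give
\[ \phi^*(1+t) = 1 + c^n \times a \ne 1. \]

Now suppose that $G$ exists. Then there are group isomorphisms $G^{0,0}(X) \cong E^{0,0}(X)^\times$, natural in the motivic space $X$. Let $v \in G^{0,0}(T^n)$ be the reduced class corresponding to $1+t$. Since $p=0$ in $E$, we have
\[ q^*(1+t) = 1+c^n = (1+c^{n/p^r})^{p^r}. \]
Hence $q^*v = p^rw$ for some $w$. By \eqref{eq:product} for $M=G$ we get $\phi^*v = w \times p^ra = 0$. This says that $\phi^*(1+t)=1$, a contradiction.
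\end{proof}

\begin{rmk}
We have $\ul\pi_0\GL_1(E) = \Fp^\times$, and the higher homotopy sheaves of $\GL_1(E)$ are those of $E$. All of them extend to homotopy modules. The obstruction considered in \cite{Bunits} thus vanishes in this example.
\end{rmk}

\section{Transfers in characteristic zero}
\label{sec:char0}

In this section the base is $\Spec\QQ$. We write $\lambda$ for the symmetric monoidal left adjoint of $R: \D^\fr(\QQ) \to \D^\fet(\QQ)$. Our aim is to show that $R$ is an equivalence. The first step is a projection formula. As in \cite{Hloc}, we use smoothness of a moduli problem to bring the localization theorem to bear.

\begin{lemm} \label{lemm:projection}
For $M \in \D^\fet(\QQ)$ and $N \in \D^\fr(\QQ)$, the map $M \otimes RN \to R(\lambda M \otimes N)$ is an equivalence.
\end{lemm}
\begin{proof}
Both sides preserve colimits, so we may assume that $M$ and $N$ are represented by smooth affine schemes $Y$ and $X$. Write $h(X)$ for the presheaf of framed correspondences to $X$, viewed as a presheaf of spaces with finite étale transfers. A point of $h(X)(S)$ consists of a finite syntomic morphism $Z \to S$, a framing, and a map $Z \to X$. The map in question is obtained by group completion and motivic localization from the map of presheaves
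\[ \theta: Y \otimes h(X) \to h(Y \times X). \]

It is enough to prove that $\Sigma^\infty_+\theta$ is an equivalence in $\D(\QQ)$. Indeed, the same then holds for the cartesian powers of $\theta$, hence for its iterated bar constructions, and hence for the associated map of spectra. We conclude using (T1).

\paragraph{Step 1.} \emph{The fibres over $h(X)$.}
Tensoring with $Y$ is left Kan extension along the endofunctor $Y \times -$ of the category of finite étale correspondences. So $(Y \otimes F)(S)$ is a colimit of the spaces $F(W)$, indexed by the spans $S \leftarrow S' \to Y \times W$ with $S'/S$ finite étale. Each such span factors universally through $S \leftarrow S' \to Y \times S'$. By cofinality,
\[ (Y \otimes F)(S) \simeq \colim_{S \leftarrow S' \to Y} F(S'), \]
where the colimit runs over finite étale $S$-schemes with a map to $Y$, and the transition maps are transfers.

Both sides of $\theta$ map to $h(X)$. Fix a point of $h(X)(S)$ with underlying scheme $Z$. If $S'/S$ is finite étale, then any $S$-map $Z \to S'$ is finite syntomic, with the same cotangent complex as $Z \to S$. Hence the fibre of the transfer $h(X)(S') \to h(X)(S)$ over our point is the set of $S$-maps $Z \to S'$. It follows that the fibre of $(Y \otimes h(X))(S)$ is the classifying space of the category $\mathcal I(S)$ of diagrams
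\[ Z \to S' \to S, \qquad S' \to Y, \]
with $S'/S$ finite étale and the composite $Z \to S$ the given map. The fibre of $h(Y \times X)(S)$ is the set of maps $Z \to Y$, and $\theta$ is given by composition.

These descriptions are compatible with base change in $S$. Colimits of presheaves are universal, so it suffices to show that for each $S$ and $Z$ the map
\begin{equation} \label{eq:fibre}
|\mathcal I(-)| \to \Res_{Z/S} Y
\end{equation}
of presheaves over $S$ becomes an equivalence after applying $\Sigma^\infty_+$. Here the Weil restriction $\Res_{Z/S}Y$ is a smooth $S$-scheme.

\paragraph{Step 2.} \emph{The source of \eqref{eq:fibre} is the realization of a simplicial smooth $S$-scheme.}
The image of $Z \to S'$ is open and closed. Passing to the image is right adjoint to the inclusion of the subcategory of $\mathcal I$ on which $Z \to S'$ is surjective, so we may restrict to this subcategory.

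Finite étale quotients $S'$ of $Z$ correspond to open and closed equivalence relations $\Gamma \subset Z \times_S Z$. In one direction take $\Gamma = Z \times_{S'} Z$. In the other direction, $\Gamma$ is finite locally free over $Z$, so $Z/\Gamma$ exists and is finite and flat over $S$. It is étale because its diagonal is open.

The functor of idempotents of a finite locally free algebra is represented by an affine étale scheme. Being an equivalence relation and being contained in another subscheme are expressed by equalities of idempotents, so these are open and closed conditions. Hence chains $\Gamma_0 \supset \dots \supset \Gamma_r$ of such equivalence relations are represented by an affine étale $S$-scheme $Q_r$. Let $N_r$ be the Weil restriction of $Y$ along the finite étale morphism $Z_{Q_r}/\Gamma_0 \to Q_r$. Then $N_r$ is smooth over $S$, and $N_\bullet$ represents the nerve of our subcategory. Its formation commutes with arbitrary base change.

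\paragraph{Step 3.} \emph{Reduction to a field.}
It is now enough to show that $\Sigma^\infty_+|N_\bullet| \to \Sigma^\infty_+\Res_{Z/S}Y$ is an equivalence in $\D(S)$. By (T4) and Step 2, we may assume that $S$ is the spectrum of a field. This field has characteristic zero, so $Z_{\mathrm{red}}$ is étale over $S$, and there is a unique retraction $Z \to Z_{\mathrm{red}}$ over $S$. The retraction is a universal homeomorphism. After any base change, it is therefore initial among the maps from $Z$ to finite étale schemes. Thus $|N_\bullet| \simeq \Res_{Z_{\mathrm{red}}/S}Y$, and \eqref{eq:fibre} is a section of the restriction map
\[ \Res_{Z/S}Y \to \Res_{Z_{\mathrm{red}}/S}Y. \]
Since $Y$ is smooth, filtering by powers of the nilradical writes this map as a composite of torsors under vector bundles. It is thus a motivic equivalence.
\end{proof}

Put $A = R(\tunit)$, a commutative algebra in $\D^\fet(\QQ)$. By (T3) and (T5) it is connective, with $\ul\pi_0A = \ul{GW}$. The next proof adapts Serre's argument for the splitting principle \cite{GMS}.

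\begin{lemm} \label{lemm:pi0}
The unit map $\tunit \to A$ in $\D^\fet(\QQ)$ is an isomorphism on $\ul\pi_0$.
\end{lemm}
\begin{proof}
The object $\tunit$ is the motivic localization of the group completion of the presheaf of finite étale schemes. By (T5) it is connective, and $P = \ul\pi_0\tunit$ is the universal strictly $\Aone$-invariant sheaf receiving an additive invariant $C \mapsto [C]$ of finite étale algebras. The map $P \to \ul{GW}$ sends $[C]$ to the Euler characteristic of $\Spec C$, which is the trace form \cite{Htrace}.

By (T5) there is a homomorphism
\[ \phi: \ul{GW} \to P, \qquad \lra{u} \mapsto \big[\mathcal O[\sqrt u]\big] - [\mathcal O]. \]
The trace form of $\mathcal O[\sqrt u]$ is $\lra{2} + \lra{2u}$, so the composite $\ul{GW} \to P \to \ul{GW}$ is $x \mapsto \lra{2}x + \dim(x)(\lra{2}-1)$. This map preserves dimensions and is multiplication by a unit on the fundamental ideal. It is therefore bijective, and it remains to show that $\phi$ is surjective.

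The cokernel $M$ of $\phi$ is strictly $\Aone$-invariant. The induced additive invariant $\alpha$ with values in $M$ vanishes on algebras of degree at most $2$. We show by induction that it vanishes in every degree $n \ge 3$. Let $W \subset \mathbb A^n$ be the scheme of separable monic polynomials of degree $n$, and let $\alpha_n \in M(W)$ be the invariant of the universal algebra. The complement of $W$ is an irreducible divisor. At its generic point $\xi$ the universal polynomial has one double root and $n-2$ simple roots. Over the henselization $\mathcal O^h_\xi$ it therefore splits into factors of degrees $2$ and $n-2$. By additivity and induction, $\alpha_n$ vanishes over the fraction field of $\mathcal O^h_\xi$.

By Nisnevich descent $\alpha_n$ extends over $\xi$, and by unramifiedness it extends to $\mathbb A^n$. It is thus constant. Evaluating at a split polynomial shows that it is zero. Every étale algebra over an infinite field is generated by one element, so $\alpha$ vanishes in degree $n$ over fields, and hence everywhere. The universal property of $P$ now gives $M=0$.
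\end{proof}

\begin{prop} \label{prop:char0}
The functor $R: \D^\fr(\QQ) \to \D^\fet(\QQ)$ is an equivalence.
\end{prop}
\begin{proof}
The functor $R$ is conservative, preserves colimits and satisfies the projection formula. Hence it identifies $\D^\fr(\QQ)$ with the category of $A$-modules in $\D^\fet(\QQ)$ \cite[Proposition 5.29]{MNN}. We need to show that the cofibre $C$ of $\tunit \to A$ vanishes.

After inverting $T$, the functor $\lambda$ becomes extension of scalars along $\tunit \to \Sigma^\infty_T A$. It also becomes an equivalence, by (T3). So $\Sigma^\infty_T C = 0$, and then $\Sigma^\infty_T \lambda C=0$. Since $\Sigma^\infty_T$ is fully faithful on $\D^\fr(\QQ)$, we get $\lambda C = 0$. In other words, $C \otimes A = 0$.

By (T5), the standard $t$-structure on sheaves restricts to a non-degenerate $t$-structure on $\D^\fet(\QQ)$, and connective objects are closed under tensor products. The object $C$ is connective. If $C \ne 0$, let $\ul\pi_dC$ be its lowest non-zero homotopy sheaf. Using Lemma \ref{lemm:pi0} and the tensor product of the heart, we find
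\[ 0 = \ul\pi_d(C \otimes A) = \ul\pi_dC \otimes \ul\pi_0A = \ul\pi_dC \otimes \ul\pi_0\tunit = \ul\pi_dC, \]
a contradiction.
\end{proof}

\section{Specialization of transfers}
\label{sec:specialization}

We now move framed transfers from $\QQ$ to $\Fp$. Let $\mathcal T \subset \D(V)$ be the localizing subcategory generated by the motivic complexes $\ZZ(q)_V$ for $q \ge 0$; see Appendix \ref{sec:app-cohomology}. Since $\ZZ(q)^{\Gm} \simeq \ZZ(q) \oplus \ZZ(q-1)[-1]$, it is stable under $F \mapsto F^{\Gm}$. For any $F \in \D(V)$, evaluation at the point $p \in \Gm(\QQ)$ defines a map
\[ \mathrm{ev}_p: F^{\Gm} \to j_*j^*F. \]

\begin{lemm} \label{lemm:pure}
For $F \in \mathcal T$, the map $i^*(\mathrm{ev}_p)$ is an equivalence.
\end{lemm}
\begin{proof}
All functors involved preserve colimits, so we may assume that $F = \ZZ(q)_V$. The map $\mathrm{ev}_p$ is compatible with the canonical maps from $F$ to its source and target. By (M3), the induced map of cofibres is, up to sign, the restriction map
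\[ \ZZ(q-1)_V[-1] \to i_*\ZZ(q-1)_{\Fp}[-1]. \]
This becomes an equivalence after applying $i^*$, by (M2) and (T4).
\end{proof}

We recall Ayoub's unipotent nearby cycles functor \cite[Section 3.4]{Ayoub}, in a form that makes sense without inverting $T$. Let $\bar P^\bullet$ be the cosimplicial $V$-scheme of paths in $\Gm$ starting at $1$. Thus $\bar P^r$ consists of the tuples $(x_0, \dots, x_{r+1})$ of units with $x_0=1$. Cofaces repeat a coordinate, and codegeneracies omit one of $x_1, \dots, x_r$. The point $(1,\dots,1)$ is a coaugmentation, which is split by omitting the last coordinate. Let $P^\bullet \subset \bar P^\bullet_\QQ$ be the cosimplicial subscheme on which the last coordinate equals $p$. We put
\[ \Upsilon F = \colim_{[r] \in \Delta^{\mathrm{op}}} i^*j_*(F^{P^r}). \]
This formula defines functors from $\D(\QQ)$ to $\D(\Fp)$, from $\D^\fet(\QQ)$ to $\D^\fet(\Fp)$, and from $\D^\fr(\QQ)$ to $\D^\fr(\Fp)$. By (T1) and (T2), they commute with $R$ and $U$.

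Using Proposition \ref{prop:char0}, we define
\[ \sigma = \Upsilon \circ R^{-1} \circ j^*: \D^\fet(V) \to \D^\fr(\Fp). \]

\begin{prop} \label{prop:specialization}
There is a natural map $i^*F \to R\sigma F$ for $F \in \D^\fet(V)$. It is an equivalence if $UF \in \mathcal T$.
\end{prop}
\begin{proof}
Since the coaugmentation of $\bar P^\bullet$ is split, we have $\colim_r F^{\bar P^r} \simeq F$. Restriction to $P^\bullet$ thus gives a natural map
\[ i^*F \simeq \colim_r i^*(F^{\bar P^r}) \to \Upsilon j^*F \simeq R\sigma F. \]
After applying $U$, the map in simplicial degree $r$ is $i^*(\mathrm{ev}_p)$ for the object $(UF)^{\mathbb G_m^r}$. If $UF \in \mathcal T$, it is an equivalence by Lemma \ref{lemm:pure}. We conclude since $U$ is conservative.
\end{proof}

\section{The truncated sheaves of units}
\label{sec:truncated}

The functor $\Upsilon$ need not commute with limits. We therefore apply Proposition \ref{prop:specialization} to finite stages of the slice tower, and pass to the limit only over $\Fp$.

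\begin{defn} \label{defn:tate}
We say that $E \in \SH(V)$ \emph{has Tate slices} if
\begin{enumerate}[(i)]
\item $s_0E \simeq H\Lambda$ for some abelian group $\Lambda$, and
\item for $q \ne 0$, the slice $s_qE$ is built by colimits and extensions from spectra $\Sigma^{a,q}H\ZZ$, where we require $a \ge q$ if $q>0$.
\end{enumerate}
\end{defn}

\begin{lemm} \label{lemm:slices-bc}
If $E$ has Tate slices, then $i^*f_qE \simeq f_qi^*E$ for all $q$.
\end{lemm}
\begin{proof}
The spectrum $i^*f_qE$ is $q$-effective. The slice tower is exhaustive, so $i^*(E/f_qE)$ is built by colimits and extensions from spectra $\Sigma^{a,r}H\ZZ$ with $r<q$. By (M1) these are right orthogonal to the $q$-effective spectra. This right orthogonal is closed under colimits, because the $q$-effective spectra are generated by compact objects. The claim follows.
\end{proof}

For the rest of this section, $E$ is a normed spectrum over $V$ with Tate slices. For $n \ge 1$ we put $E^{(n)} = f_0E/f_nE$. We first equip the units of $E^{(n)}$ with transfers.

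For a $V$-scheme $X$, let $\mathcal E_n(X)$ be the localization of $\SH(X)^{\mathrm{eff}}$ at the maps with $n$-effective cofibre. The localization functor is $M \mapsto M/f_nM$, and it is symmetric monoidal. Pullbacks preserve the maps being inverted, and so does the norm $\nu_\otimes$ along a finite étale morphism $\nu$. To see this, recall from \cite[Sections 5 and 13]{BH} that $\nu_\otimes$ preserves sifted colimits and effective spectra. Moreover, if $M$ is effective and $C$ is $n$-effective, the distributivity law writes $\nu_\otimes(M \oplus C)$ as the sum of $\nu_\otimes M$ and an $n$-effective spectrum. Now a map $M \to N$ with cofibre $C$ exhibits $N$ as the realization of a simplicial object $M \oplus (\Sigma^{-1}C)^{\oplus\bullet}$, and the claim follows.

Thus $\mathcal E_n$, like $\SH$ and $\SH^{\mathrm{eff}}$, is a functor on the category of spans of $V$-schemes with one leg finite étale. The normed spectrum $E$ is a section of the cocartesian fibration classified by $\SH$. Applying the fibrewise right adjoint $f_0$ and then localizing gives a section for $\mathcal E_n$. As in \cite[Section 7.2]{BH}, taking maps out of the unit yields a presheaf with multiplicative finite étale transfers
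\[ X \mapsto \Map(\tunit_X, f_0E_X/f_nE_X). \]
Let $G_n$ be its subpresheaf of units. The $G_n$ form a tower, which receives a map from $\GL_1(E)$ compatible with transfers.

Let $B$ be $V$ or $\Spec\Fp$. By Lemma \ref{lemm:slices-bc}, the restriction of $G_n$ to smooth $B$-schemes is $\GL_1(E^{(n)}_B)$. It is grouplike, so it corresponds to a presheaf of connective spectra with finite étale transfers. We write $g_{n,B}$ for the Nisnevich sheafification of this presheaf. Then $\Omega^\infty g_{n,B} = \GL_1(E^{(n)}_B)$. Restriction to special fibres gives maps $g_{n,V} \to i_*g_{n,\Fp}$, compatible with transfers and with varying $n$.

\begin{lemm} \label{lemm:layers}
For $q \ge 1$ there are fibre sequences of sheaves of spectra
\[ \omega^\infty s_qE_B \to g_{q+1,B} \to g_{q,B}, \]
compatible with restriction from $V$ to $\Fp$.
\end{lemm}
\begin{proof}
The fibre $I = s_qE$ of $E^{(q+1)} \to E^{(q)}$ is a non-unital commutative algebra in $\mathcal E_{q+1}(V)$. In this category $I \otimes I = 0$, since $2q \ge q+1$. So the free non-unital commutative algebra on $I$ is $I$ itself, and the algebra structure on $I$ is unique. In particular it is the trivial one. Hence $\tunit \times_{E^{(q)}} E^{(q+1)}$ is the trivial square-zero extension $\tunit \oplus I$ in $\SH(V)$, and this identification pulls back to $\Fp$.

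The functor $\GL_1$ preserves pullbacks. So the fibre of $G_{q+1} \to G_q$ on smooth $B$-schemes is the fibre of $\GL_1(\tunit \oplus I_B) \to \GL_1(\tunit)$. As a functor of the spectrum $I_B$, the latter preserves finite products and has underlying space $\Omega^\infty I_B$. A product-preserving functor on an additive category lifts uniquely to commutative monoids, and so does a natural transformation between such functors. The fibre is therefore $\Omega^\infty I_B$ as a sheaf of $E_\infty$-spaces, compatibly with restriction.

By (M1) and Definition \ref{defn:tate}(ii), the sheaf $\omega^\infty I_B$ is connective. Hence the map of sheaves of rings $\ul\pi_0E^{(q+1)}_B \to \ul\pi_0E^{(q)}_B$ is surjective. Its kernel has square zero, so it is also surjective on units. Our fibre sequence of sheaves of grouplike $E_\infty$-spaces is therefore a fibre sequence of sheaves of spectra.
\end{proof}

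\begin{prop} \label{prop:units-tate}
The sheaves $g_{n,B}$ are $\Aone$-invariant, so they define objects of $\D^\fet(B)$. We have $Ug_{n,V} \in \mathcal T$, and $i^*g_{n,V} \to g_{n,\Fp}$ is an equivalence.
\end{prop}
\begin{proof}
By (T2), all claims concern the underlying sheaves of spectra. The space $\Omega^\infty s_0E_B$ is a constant sheaf of rings with value $\Lambda$. So $g_{1,B}$ is the constant sheaf $\ZZ(0)_B \otimes \Lambda^\times$, and the claims hold for $n=1$.

The functors $\omega^\infty$ and $i^*$ preserve colimits. Hence $\omega^\infty s_qE \in \mathcal T$, and by (M2) the map $i^*\omega^\infty s_qE \to \omega^\infty i^*s_qE$ is an equivalence. We conclude by induction, using Lemma \ref{lemm:layers}.
\end{proof}

\section{Delooping $\GL_1(\tunit)$}
\label{sec:delooping}

We can now assemble the deloopings.

\begin{thm} \label{thm:general}
Let $E$ be a normed spectrum over $\ZZ_{(p)}$ with Tate slices, and suppose that $E_{\Fp}$ is slice complete. Then for every field $k$ of characteristic $p$, the space $\GL_1(E_k)$ admits a delooping $gl_1(E_k) \in \SH(k)$. It is functorial in $E$.
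\end{thm}
\begin{proof}
Suppose first that $k = \Fp$. By Propositions \ref{prop:specialization} and \ref{prop:units-tate}, we have equivalences of towers in $\D^\fet(\Fp)$
\[ g_{n,\Fp} \simeq i^*g_{n,V} \simeq R\sigma g_{n,V}. \]
Put $g = \lim_n \sigma g_{n,V} \in \D^\fr(\Fp)$. The functors $R$, $\Omega^\infty$ and $\GL_1$ preserve limits. By slice completeness, we get equivalences of spaces with finite étale transfers
\[ \Omega^\infty Rg \simeq \lim_n \GL_1(E^{(n)}_{\Fp}) \simeq \GL_1(f_0E_{\Fp}) \simeq \GL_1(E_{\Fp}). \]
By the recognition principle (T3), the connective cover of $g$ corresponds to a very effective spectrum $gl_1(E_{\Fp})$. This is the desired delooping. Each step is functorial in $E$.

In general $k$ is a filtered colimit of smooth $\Fp$-algebras. Pullback to $k$ is then computed by filtered colimits of sections \cite[Appendix A]{Hcob}, so it commutes with $\Omega^\infty$, with $\GL_1$ and with transfers. We take $gl_1(E_k)$ to be the pullback of $gl_1(E_{\Fp})$.
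\end{proof}

It remains to check the hypotheses in our examples. For the sphere we use the Adams--Novikov tower, following \cite{RSO}.

\begin{lemm} \label{lemm:examples}
The spectra $\tunit$, $\MGL$ and $\KGL$ have Tate slices over $V$ and are slice complete over $\Fp$.
\end{lemm}
\begin{proof}
For $\MGL$ and $\KGL$ this follows from (M4). Let $J$ be the fibre of $\tunit \to \MGL$. The Schubert cell structure on $\MGL$ shows that $J$ is $1$-effective, and that $\MGL \otimes J^{\otimes s}$ is a sum of spectra $\Sigma^{2m-s,m}\MGL$ with $m \ge s$. The cofibre $C_n$ of $J^{\otimes n} \to \tunit$ is a finite extension of the $\MGL \otimes J^{\otimes s}$ with $s<n$. Since $J^{\otimes n}$ is $n$-effective, we have
\begin{equation} \label{eq:adams}
\tunit/f_q\tunit \simeq C_n/f_qC_n \qquad \text{for } n \ge q.
\end{equation}
By (M4) it follows that $s_0\tunit = H\ZZ$, and that $s_q\tunit$ is a finite extension of sums of spectra $\Sigma^{2q-s,q}H\ZZ$ with $0 \le s \le q$. So $\tunit$ has Tate slices.

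Now work over $\Fp$. By (M4), the spectrum $f_q(\MGL \otimes J^{\otimes s})$ is $(q-s)$-connective. Hence each $C_n$ is slice complete. Using \eqref{eq:adams} and (M5), we obtain
\[ \lim_q \tunit/f_q\tunit \simeq \lim_n \lim_q C_n/f_qC_n \simeq \lim_n C_n \simeq \tunit. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem A]
The spectra $\tunit$, $\MGL$ and $\KGL$ are normed over every base \cite[Sections 7, 15 and 16]{BH}. Apply Theorem \ref{thm:general} and Lemma \ref{lemm:examples}.
\end{proof}

\begin{corr} \label{corr:GW}
Let $k$ be a perfect field of characteristic $p>0$, where $p=2$ is allowed. Then $\ul{GW}^\times$ is the degree zero part of a homotopy module whose finite étale transfers are the norms. In particular, it is strictly $\Aone$-invariant and a $\ul{GW}$-module.
\end{corr}
\begin{proof}
Take $\ul\pi_0(gl_1(\tunit))_*$, and use that $\ul\pi_0\Omega^\infty\tunit = \ul{GW}$ by (T5).
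\end{proof}

For odd $p$ these norms are Rost's \cite[Section 10]{BH}. The module structure is then the one of \cite{Bunits}, because that structure is determined by the projection formula.

\begin{rmk}
Over $\Fp$, the spectrum $\KGL/p$ has slices $\Sigma^{2q,q}H\ZZ/p$ and is slice complete. By Theorem \ref{thm:B}, it is thus not enough in Theorem \ref{thm:general} to have a normed structure on the special fibre. It also follows that Proposition \ref{prop:char0} fails over $\Fp$, since otherwise the tower $g_{n,\Fp}$ would yield a delooping for $\KGL/p$. We make no claim that the deloopings in Theorem A are unique, and our method does not produce them over $\ZZ$.
\end{rmk}

\appendix

\section{Recollections on transfers}
\label{sec:app-transfers}

A framed correspondence from $S$ to $X$ is a span $S \leftarrow Z \to X$ with $Z \to S$ finite syntomic, together with a trivialization of its cotangent complex in $K(Z)$. Finite étale morphisms are canonically framed. This gives a symmetric monoidal functor from finite étale to framed correspondences \cite[Section 4.3.15]{EHKSY1}, and $R$ is restriction along it.

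\begin{enumerate}[(T1)]
\item The functors $R$ and $U$ are conservative and have symmetric monoidal left adjoints. Forgetting transfers commutes with Nisnevich and motivic localization of presheaves, so $R$ and $U$ preserve limits and colimits \cite[Section 3.2]{EHKSY1}, \cite[Section 3]{Bmackey}. By construction they commute with direct images and with $F \mapsto F^Y$.

\item The functors $R$ and $U$ commute with $i^*$. For $UR$ this is \cite[Lemma 16]{Hloc}. For $U$ it suffices to consider the presheaf of finite étale correspondences to a smooth affine scheme $X$, and to show that it is stable under base change up to Zariski localization. This presheaf is the smooth stack $\coprod_n [X^n/\Sigma_n]$, which has affine diagonal. On affine schemes it is therefore left Kan extended from smooth algebras \cite[Proposition A.0.4]{EHKSY3}, as needed. The case of $R$ follows since $U$ is conservative.

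\item Let $k$ be a perfect field. The canonical functors
\[ \SH(k) \to \D^\fet(k)[T^{-1}] \to \D^\fr(k)[T^{-1}] \]
are equivalences \cite[Theorem 1.1]{Bmackey}, \cite[Theorem 3.5.12]{EHKSY1}. The functor $\Sigma^\infty_T: \D^\fr(k) \to \SH(k)$ is fully faithful, its right adjoint lifts $\omega^\infty$, and it identifies the connective objects with the very effective spectra \cite[Theorem 3.5.14]{EHKSY1}. The resulting transfers on $\Omega^\infty E$ are the usual Gysin maps \cite{EHKSY2}. For $E = \KGL$ they are the pushforwards in $K$-theory \cite{HJNTY}.

\item The localization theorem holds for $\D$; in particular $i^*i_* \simeq \mathrm{id}$ \cite{MV}. Consequently, if $S$ is noetherian of finite dimension, the pullbacks $\D(S) \to \D(s)$ to the points of $S$ are jointly conservative. See \cite[Corollary 14]{Hloc}, whose proof does not use transfers.

\item Over a perfect field, motivic localization preserves connective sheaves of spectra, and the homotopy sheaves of objects of $\D(k)$ are strictly $\Aone$-invariant. Strictly $\Aone$-invariant sheaves are unramified and are closed under kernels and cokernels \cite{Mconn}. The sheaf $\omega^\infty\tunit$ is connective, with $\ul\pi_0 = \ul{GW}$. Moreover $\ul{GW}$ is the free strictly $\Aone$-invariant sheaf on the sheaf of sets $\Gm/2$ \cite[Theorem 3.46 and Chapter 6]{Mbook}.
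\end{enumerate}

\section{Recollections on motivic cohomology and slices}
\label{sec:app-cohomology}

We write $H\ZZ$ for Spitzweck's motivic cohomology spectrum \cite{SpHZ}, which is stable under base change. For $B$ equal to $V$, $\Spec\QQ$ or $\Spec\Fp$, we put $\ZZ(q)_B = \omega^\infty\Sigma^{0,q}H\ZZ_B$.

\begin{enumerate}[(M1)]
\item The sheaf $\ZZ(q)_B$ is Bloch's motivic complex \cite{SpHZ}. It vanishes for $q<0$ and is the constant sheaf $\ZZ$ for $q=0$. The sheaf $\ZZ(q)_B[q]$ is connective \cite[Corollary 4.4]{Geisser}.

\item The map $i^*\ZZ(q)_V \to \ZZ(q)_{\Fp}$ is an equivalence in $\D(\Fp)$. Indeed, its source is the motivic localization of lisse motivic cohomology, that is, of the left Kan extension of motivic cohomology from smooth $\ZZ$-algebras. On local rings, lisse motivic cohomology is the truncation in degrees $\le q$ of the motivic cohomology of \cite{Bouis1}, by \cite[Corollary 2.12]{Bouis2}. On smooth $\Fp$-schemes the latter theory is the classical one \cite{EM}, which is locally concentrated in degrees $\le q$.

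\item There is a cofibre sequence of $H\ZZ$-modules over $V$
\[ H\ZZ \to j_*j^*H\ZZ \xrightarrow{\partial} i_*\Sigma^{-1,-1}H\ZZ \]
\cite[Section 7]{SpHZ}. In weight one it gives the exact sequence $0 \to \ZZ_{(p)}^\times \to \QQ^\times \to \ZZ \to 0$, so $\partial[p] = \pm 1$. By linearity, $x \mapsto \partial([p]x)$ is restriction to the special fibre, up to sign.

\item Over every base, $H\ZZ$ is the quotient of $\MGL$ by the generators of the Lazard ring \cite{Hcob,BHop}. It follows that over $V$ and $\Fp$ we have $s_0\MGL = H\ZZ$, that $s_q\MGL$ is a finite sum of copies of $\Sigma^{2q,q}H\ZZ$ for $q \ge 0$, and that $f_q\MGL$ is $q$-connective over $\Fp$ \cite{SpSlices}, \cite[Section 8]{Hcob}. Also $s_q\KGL \simeq \Sigma^{2q,q}H\ZZ$ for all $q \in \ZZ$, and $f_q\KGL$ is $q$-connective over $\Fp$; see \cite{BElM}. Here connectivity refers to the homotopy $t$-structure.

\item Over $\Fp$, the sphere is the limit of its Adams--Novikov tower. Indeed, over a perfect field the $\MGL$-nilpotent completion of a connective spectrum is its $\eta$-completion \cite{Mantovani}. If moreover the field has finite $2$-étale cohomological dimension, then every very effective spectrum is $\eta$-complete \cite{BEnM}. The latter result includes characteristic $2$; see Corollary D.2 of that article.
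\end{enumerate}

\end{document}
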